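# Fault Tolerance under Collective Coherent Noise of Arbitrary Strength, with and without Constant-Excitation Codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Collective coherent (CC) noise rotates every qubit about $Z$ by the same unknown angle. Lai, Liou and Ouyang gave a weakly fault-tolerant protocol against it for distance-3 constant-excitation (CE) CSS codes, assuming that CE cat states are supplied. We extend this to strong fault tolerance for every CE stabilizer code, at every distance and starting from single-qubit states. We then show that CE encoding, which at least doubles the number of data qubits, can be dropped altogether. Any circuit can be run under arbitrary time-varying CC angles with the same two-qubit gate pattern and logarithmically many extra qubits. A physical fault rate $p$ then becomes an ordinary local stochastic rate $O(p\ln^3(1/p))$. Conventional codes, including the surface code, thus have thresholds independent of the angles. The main ingredient implements a single-qubit gate in $T$ layers with error $\exp(-\Theta(T^{1/3}))$, which is optimal for single-qubit control.

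## I. Introduction

Threshold theorems make long quantum computations possible when the noise on each component is weak [2,3]. Collective coherent (CC) errors $\exp(-i\theta\sum_jZ_j)$, caused for example by an unstable master clock [4], need not be weak. Recent thresholds for coherent noise [5–8] require a small error on each qubit, so they cover only small $\theta$.

The established remedy for large angles is passive. One can concatenate a code with a decoherence-free subspace and use controls that preserve it [9,10], or use a constant-excitation (CE) stabilizer code [11,12]. Both spend at least two physical qubits per protected qubit.

Lai, Liou and Ouyang [1] studied CE codes in circuits of controlled-Pauli gates, with a CC error after every layer. They proved weak fault tolerance for distance-3 CE CSS codes, and left open larger distances and the preparation of their ancillas. Their simulations also show the Steane and surface codes degrading as $\theta$ grows.

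This paper makes three contributions.

First, we settle both open problems. Every CE stabilizer code has a strongly fault-tolerant error correction procedure at its full distance, with ancilla preparation included (Theorem 4). For CSS codes it uses only the gates of Ref. [1].

Second, we prove a threshold theorem without CE encoding (Theorem 7). Single-qubit gates and feed-forward turn CC noise of any strength into weak local stochastic noise. The qubit cost is additive and logarithmic, rather than a factor of two.

Third, we show that the depth of the underlying gate construction is optimal for single-qubit control (Theorem 9).

Several ingredients have precedents. The first result builds on Shor's repeated syndrome extraction [13] and on leakage reduction [14]. The second uses spectator qubits, which have been used to track drifting parameters [15] and to undo correlated phases on stored qubits [16]. Our new step is to perform non-diagonal gates when the angle changes arbitrarily between layers, so that every estimate arrives too late. Stopping a random sequence of gates near a target is familiar from measurement-based computation [17], and using random Pauli gates to make errors stochastic is the idea of randomized compiling [18].

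All proofs are in the appendix.

## II. Quantum circuit model

A circuit is a sequence of layers, each of which partitions the qubits into one- and two-qubit *locations*. The allowed operations are:

- single-qubit unitaries, including idling;
- preparation of a single-qubit state;
- measurement in the $X$ or $Z$ basis;
- the gates $CX$ and $CZ$ and their zero-controlled versions $C_0X$ and $C_0Z$.

A noiseless classical controller chooses the operation at each location from earlier outcomes and private random numbers. In Sec. V the partitions are fixed in advance, and the output is a function of the measurement outcomes.

Write $R(\theta)=e^{-i\theta Z}$. After layer $l$, **every** qubit undergoes $R(\theta_l)$. The angles are unknown and unrestricted, and they do not count as faults.

A *fault* replaces the operation at a location by an arbitrary operation on the same qubits, which may depend on the instruction given there. The noise is *local stochastic of rate $p$* if the random set $F$ of faulty locations satisfies
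$$\Pr[A\subseteq F]\le p^{|A|}\quad\text{for every set }A\text{ of locations}.$$
The angles, $F$ and the faulty operations may be arbitrarily correlated. They are drawn before the run, independently of the controller's random numbers. This includes the noise model of Ref. [1].

## III. Structure of CE stabilizer codes

A code is CE if all basis states occurring in its codewords have the same Hamming weight. Call a qubit *frozen* if it has the same value in all these basis states. The next lemma is a form of the structure theorem of Hu *et al.* [12], and we include a short proof.

**Lemma 1.** The unfrozen qubits of a CE stabilizer code with stabilizer group $\mathcal S$ can be split into pairs $(a,b)$ with $-Z_aZ_b\in\mathcal S$. In particular, the rate is at most $1/2$.

Frozen qubits can be reset at the end of error correction, so we ignore them. After multiplication by pair stabilizers, every other generator acts on each pair as $II$, $XX$, $YX$ or $ZI$. We call these the *outer generators*.

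A pair is *leaked* if it lies in $\mathrm{span}\{|00\rangle,|11\rangle\}$. A CC layer acts as a scalar on an unleaked pair, but rotates a leaked one. A single bit flip can therefore create new phase errors in every later layer, and repeated syndromes need never agree.

## IV. Fault-Tolerant Error Correction for CE Codes of Any Distance

### A. Strong Fault Tolerance

An error of weight at most $e$ means a linear combination of Pauli operators of weight at most $e$.

**Definition 2** (Strong fault tolerance [3,19]). A procedure is *strongly $t$-fault-tolerant* if the following hold whenever it suffers $e_2\le t$ faults.

(a) If the input is a codeword with an error of weight at most $e_1$, and $e_1+e_2\le t$, the output is that codeword with an error of weight at most $e_2$.

(b) For every input, the output lies in the span of codewords with errors of weight at most $e_2$.

The weak notion of Ref. [1] does not require (b) for arbitrary inputs.

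### B. Balanced Checks and Cat States

A *balanced check* of qubits $a,b$ uses two ancillas $a',b'$ in $|00\rangle$. One layer applies $CX_{a,a'}$ and $CX_{b,b'}$. The next applies $CX_{b,a'}$ and $CX_{a,b'}$. Both ancillas are then measured in the $Z$ basis, and the check *passes* if $a'$ reads 1.

The inputs $01$ and $10$ evolve as
$$
\begin{aligned}
|01\rangle|00\rangle&\to|01\rangle|01\rangle\to|01\rangle|11\rangle,\\
|10\rangle|00\rangle&\to|10\rangle|10\rangle\to|10\rangle|11\rangle.
\end{aligned}\tag{1}
$$
Their weights agree after every layer, so CC errors give them the same phase. The inputs $00$ and $11$ fail the check.

Let $y=(01)^w$ and $\bar y=(10)^w$. The CE cat state of Ref. [1] is $(|y\rangle+|\bar y\rangle)/\sqrt2$.

> **Algorithm 1: CE cat state preparation**
>
> 1. Prepare qubits 1 and 2 in $|+\rangle|+\rangle$, and the other $w-1$ pairs in $|01\rangle$.
> 2. For $j=2,\dots,w$, apply $CX_{1,2j-1}$ and $C_0X_{2,2j}$ together in one layer.
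> 3. Perform $t+1$ sweeps, each checking $(j,j+1)$ for $j=1,\dots,2w-1$.
> 4. Accept if all checks pass. Otherwise start again.

**Lemma 3.** For any angles, a fault-free attempt is accepted with probability $1/2$ and then yields the CE cat state exactly. An accepted attempt with at most $t$ Pauli faults yields a state $X^{\mathbf v}(\alpha|y\rangle+\beta|\bar y\rangle)$, in which each flipped qubit is due to a different fault.

### C. Error Correction

We measure an outer generator $g$ supported on $w$ pairs with the coupling of Ref. [1]. Suppose $g$ acts on a data pair as $A\otimes B$. Apply $A$ controlled on the first qubit of the matching cat pair. In the same layer, apply $B$ zero-controlled on the second. Then measure all cat qubits in the $X$ basis.

The branch $y$ applies the identity, and the branch $\bar y$ applies $g$ up to a known sign. The product of the outcomes therefore gives the eigenvalue of $g$. For non-CSS codes, a controlled-$Y$ is a $CX$ conjugated by the phase gate $S=\mathrm{diag}(1,i)$ on its target.

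> **Algorithm 2: Error correction**
>
> 1. Set $K=I$.
> 2. Repeat the following *round*.
>    - Apply a balanced check to each data pair. If it fails, apply $X$ to the second qubit of the pair and multiply $K$ by this repair.
>    - Measure every outer generator, using Algorithm 1.
> 3. Stop when $t+1$ consecutive rounds have no failed data check and give identical outer outcomes. Let $\sigma$ be these outcomes together with trivial syndrome bits for the pair stabilizers.
> 4. Find a minimum-weight Pauli operator $Q$ with syndrome $\sigma+\mathrm{syn}(K)$, and apply $KQ$.

**Theorem 4.** For every CE stabilizer code of distance at least $2t+1$ and all CC angles, Algorithm 2 is strongly $t$-fault-tolerant. With at most $t$ faults it stops within $(t+1)(t+2)$ rounds.

## V. Fault Tolerance without CE Encoding

CC errors commute with the operations in
$$\mathcal D=\{CZ,\ Z\text{ measurement},\ \text{reset to }|0\rangle,\ \text{idle}\}.$$
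Every allowed operation is an element of $\mathcal D$ preceded and followed by single-qubit unitaries. It therefore suffices to implement single-qubit unitaries.

### A. Delayed Angle Estimates

Let $u_1=1<u_2<\cdots$ be the layers in which non-diagonal gates may be applied to the data. We call them *steering layers*, and we will have $u_j-u_{j-1}\le3$. The angle accumulated just before layer $u_j$ is
$$\varphi_j=\sum_{u_{j-1}\le l<u_j}\theta_l,\qquad\varphi_1=0.$$

In layer $u_{j-1}$, prepare $m$ spectator qubits in $|+\rangle$ and $m$ in $(|0\rangle-i|1\rangle)/\sqrt2$. In layer $u_j$, measure them in the $X$ basis. The two sample means $\bar x_1,\bar x_2$ estimate $\cos2\varphi_j$ and $\sin2\varphi_j$. Set
$$\hat\varphi_j=\tfrac12\arg(\bar x_1+i\bar x_2),\qquad\hat\varphi_1=0.$$
Two alternating banks, $4m$ qubits in total, serve the whole circuit.

**Lemma 5.** Let $0<\eta\le1$ and $p\le\eta/240$. For each $j$, we have $|\hat\varphi_j-\varphi_j|\le\eta$ modulo $\pi$, except with probability at most $6e^{-m\eta^2/32}$.

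The estimate $\hat\varphi_j$ is available only *after* the gate in layer $u_j$. If that gate was a Hadamard, the error has already become an $X$ rotation. Undoing it takes another non-diagonal gate, which meets another unknown angle.

### B. Steering a Single-Qubit Gate

To implement a unitary $W$, it is enough to bring the state $W^\dagger|0\rangle$ to $|0\rangle$, since what remains is a $Z$ rotation. Before each step the controller knows the latitude of this state on the Bloch sphere, but not its longitude. It guesses the longitude at random.

In the following algorithm, $T$ consecutive steering layers are numbered $1,\dots,T$.

> **Algorithm 3: Steering to a gate $V$ with accuracy $\delta$**
>
> 1. Draw $P\in\{I,X,Y,Z\}$ with probabilities $(1-6\delta,2\delta,2\delta,2\delta)$. Let $W\in SU(2)$ equal $PV$ up to phase, and set the classical vector $\psi_0=W^\dagger|0\rangle$.
> 2. For $j=1,\dots,T$:
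>    - Let $s=|\langle1|\psi_{j-1}\rangle|$ and $c=\sqrt{1-s^2}$. Draw $\alpha_j$ uniformly from $[0,2\pi)$.
>    - If $s\le\delta$, apply $G_j=I$. Otherwise apply
>    $$G_j=\begin{pmatrix}c&se^{-i\alpha_j}\\-se^{i\alpha_j}&c\end{pmatrix}.$$
>    - When $\hat\varphi_j$ arrives, compute $\psi_j=G_jR(\hat\varphi_j)\psi_{j-1}$.
> 3. In one further layer apply $R(\gamma)$, where $\gamma=\arg\langle0|\psi_T\rangle$.

A single step can make matters worse. However, $\ln(1/s)$ dominates a mean-zero random walk that is reflected at zero. Such a walk reaches $\ln(1/\delta)$ in about $\ln^2(1/\delta)$ steps.

**Lemma 6.** For $0<\delta\le1/210$ there is $T=O(\ln^3(1/\delta))$ with the following property. Fix any angles $\varphi_j$ and any estimates accurate to $\delta/(2T)$ modulo $\pi$. Averaged over the random numbers of Algorithm 3, the unitary $R(\gamma)G_TR(\varphi_T)\cdots G_1R(\varphi_1)$ gives the channel
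$$\rho\mapsto(1-26\delta)\,V\rho V^\dagger+26\delta\,\mathcal N(\rho)$$
for some channel $\mathcal N$.

The residual error is thus exactly stochastic. No twirling approximation is involved.

### C. Threshold Theorem

**Theorem 7.** Let $0<q\le1/2$ and $0<\varepsilon<1$. There is $T=O(\ln^3(1/q))$ such that every circuit $\mathcal C$ with $n$ qubits and depth $D$ can be compiled into a circuit $\mathcal C'$ with these properties.

1. $\mathcal C'$ has depth $(2T+3)D$. It uses the original $n$ qubits and $O\big(T^2q^{-2}\ln(TD/\varepsilon)\big)$ spectators.
2. Each two-qubit gate of $\mathcal C$ becomes one $CZ$ on the same qubits. There are no other two-qubit gates.
3. Suppose $\mathcal C'$ suffers arbitrary CC errors and local stochastic noise of rate $p\le q/(6\cdot10^4\,T)$. Then its output is within total variation distance $\varepsilon$ of the output of $\mathcal C$ under some local stochastic noise of rate $q$, **with no CC errors**.

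The number of spectators does not depend on $n$. A scheme that tolerates local stochastic noise of rate $q$ therefore tolerates rate $\Omega(q/\ln^3(1/q))$ together with arbitrary CC errors.

For example, a distance-$d$ rotated surface code memory run for $d$ rounds fails with probability $e^{-\Omega(d)}$ below a constant local stochastic rate [20,21]. Taking $\varepsilon=e^{-d}$ gives the same scaling under arbitrary CC errors with $2d^2+O(d)$ qubits. The dual-rail version uses $2d^2$ qubits for its data alone.

For universal computation we use Theorem 1 of Fawzi, Grospellier and Leverrier [22]. It states that, for every $\lambda>1$ and $\varepsilon>0$, there is a positive local stochastic threshold, depending on $\lambda$, below which the following holds. For large $k$, any polynomial-size circuit on $k$ qubits can be simulated within total variation distance $\varepsilon$, using $\lambda k$ qubits and polynomial depth.

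**Corollary 8.** The same statement holds when arbitrary CC errors follow every layer, with a threshold that does not depend on the angles.

By Lemma 1, no scheme that stores its data in CE stabilizer codes can reach $\lambda<2$.

Finally, the exponent 3 in Lemma 6 cannot be lowered.

**Theorem 9.** Let a qubit undergo $G_TR(\varphi_T)\cdots G_1R(\varphi_1)$ and then any $Z$ rotation, where $T\ge1$ and the $\varphi_j$ are independent and uniform. Each unitary $G_j$ may depend on private randomness and on the exact values of $\varphi_1,\dots,\varphi_{j-1}$. On input $|+\rangle$, a final $Z$ measurement returns 1 with probability at least
$$\tfrac18\exp(-16\,T^{1/3}).$$

An ideal Hadamard gate never returns 1 in this test. With Lemma 6, the best error for a Hadamard gate under such control is therefore $\exp(-\Theta(T^{1/3}))$.

## VI. Conclusion

CC noise of arbitrary strength can be handled in two ways. CE stabilizer codes support strong fault tolerance at every distance using only Clifford operations. With general single-qubit gates and feed-forward, conventional codes suffice, at an additive logarithmic cost in qubits.

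The second construction is asymptotic. Its constants are large and unoptimized, and we claim no advantage for small codes. It also requires the spectators and the data to see the same angle. The lower bound concerns single-qubit control only, and it remains open whether entangling gates from our gate set can remove the factor $\ln^3(1/q)$ at the same qubit cost.

## Appendix: Methods

### 1. Proof of Lemma 1

The diagonal of the code projector is a sum over the $Z$-type elements of $\mathcal S$. Hence the basis states occurring in codewords form an affine space $x+U\subseteq\mathbb F_2^N$, where $N$ is the code length. Constant weight means that
$$\sum_j(-1)^{x_j}(-1)^{u_j}$$
does not depend on $u\in U$.

Each function $u\mapsto(-1)^{u_j}$ is a character of $U$, and it is trivial exactly when qubit $j$ is frozen. Distinct characters are linearly independent. Each nontrivial character must therefore occur equally often with the two signs $(-1)^{x_j}$.

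Pair qubits with equal characters and opposite signs. Paired bits differ throughout $x+U$, so $-Z_aZ_b$ fixes the code and lies in $\mathcal S$. Each pair carries at most one qubit of information. ∎

### 2. Proof of Lemma 3

Without faults, the first check rejects the branches $00$ and $11$ of qubits 1 and 2. The branches $01$ and $10$ become $y$ and $\bar y$ and pass all checks. By step 2 and Eq. (1), these two branches have equal weights after every layer. They acquire equal phases, which proves the first claim.

With at most $t$ faults, one of the $t+1$ sweeps is fault-free. Passing it projects onto strings whose neighbouring bits all differ, namely $y$ and $\bar y$.

After that sweep, cat qubits serve only as controls, and CC errors are diagonal. Neither can flip a cat qubit. Each later location contains at most one cat qubit, so each later fault flips at most one. ∎

### 3. Proof of Theorem 4

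Expand the input in states $E_0|\psi\rangle$, with $E_0$ a Pauli operator and $|\psi\rangle$ a codeword. Expand every fault in Pauli operators. Fix the measurement record, which fixes all of the controller's decisions. By linearity we can follow one term at a time, expanding further operators as they arise.

*Error propagation.* We show that each term has data state $KE|\psi\rangle$ for a Pauli operator $E$, and we charge each fault to at most one data pair.

In such a state every pair has definite parity. Any diagonal operator on a pair then acts as a combination of $I$ and $Z$ on its first qubit. We call this a phase error. The operator $E$ can change in four ways.

1. A CC layer or a fault-free check acts as a scalar on an unleaked pair. It causes at most a phase error on a leaked pair.

2. A faulty check causes a phase error and at most one bit flip per fault, since the data qubits serve only as controls. Charge these faults to the checked pair.

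3. By Lemma 3, a cat state reaches the coupling layer in the form $X^{\mathbf v}(\alpha|y\rangle+\beta|\bar y\rangle)$. Flips that occur while it waits are included in $\mathbf v$. Its two branches apply $P_{\mathbf v}$ and $\pm P_{\mathbf v}g$, where $P_{\mathbf v}$ has at most one single-qubit Pauli factor per flipped cat qubit. Charge the fault behind each flip to the corresponding data pair.

   The data term is an eigenvector of $g$, so the cat stays unentangled from it. Later errors on the cat affect only the reported outcome. The $S$ gates need no separate treatment, because they commute with CC errors and map a Pauli fault to one on the same qubit.

4. Any other fault acts on at most one data qubit. Charge it to that qubit's pair.

Also place one charge on a pair for each of its qubits on which $E_0$ acts. An uncharged pair never leaks, is never repaired and acquires no error.

On a pair with $r\ge1$ charges, $E$ contains at most $r$ bit flips and possibly phase errors. Modulo $Z_aZ_b$, such an operator has weight at most 1 if it has zero or one flip, and weight 2 if it has two. In either case its weight is at most $r$. Thus, modulo pair stabilizers,
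$$\mathrm{wt}(E)\le\mathrm{wt}(E_0)+e_2.\tag{2}$$

*Stopping.* A fault-free round removes all leakage before it measures the outer generators. If the next $t+1$ rounds are also fault-free, they have no failed data checks and give identical outcomes. With at most $t$ faults, any $(t+1)(t+2)$ rounds contain $t+2$ consecutive fault-free ones.

*Correctness.* One of the last $t+1$ rounds is fault-free. Its data checks pass, so no pair is leaked during it. Its cat states are exact, and the CC errors act as scalars. Hence $\sigma$ is the true syndrome of $KE$ in that round. No repair follows, so $Q$ has the same syndrome as $E$.

Apply the charging argument again, starting from the unleaked state in this round. The correction $KQ$ commutes with the pair stabilizers, so it creates no leakage. Later faults therefore contribute an error $E'$ of weight at most $e_2$. Up to a scalar, the output term is
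$$E'QE|\psi\rangle.$$

Since $QE$ has trivial syndrome, $QE|\psi\rangle$ is a codeword. This proves (b).

If $e_1+e_2\le t$, Eq. (2) and the minimality of $Q$ show that $QE$ is equivalent to an operator of weight at most $2t$. It is then a stabilizer up to phase, which proves (a). ∎

### 4. Proof of Lemma 5

Consider one group of $m$ spectators. From preparation to measurement it occupies at most $4m$ locations. Let $r=\lceil\eta m/8\rceil$. The probability of at least $r$ faults among them is at most
$$\binom{4m}{r}p^r\le\Big(\frac{32ep}{\eta}\Big)^r\le e^{-\eta m/8}.$$
Fewer than $r$ faults change the sample mean by less than $\eta/4$.

Condition on the angles and faults, and replace the outcomes of faulty spectators by independent ideal samples. By Hoeffding's inequality, the resulting mean is within $\eta/4$ of its expectation, except with probability $2e^{-m\eta^2/32}$.

Both actual means are therefore accurate to $\eta/2$, except with probability $6e^{-m\eta^2/32}$. In that case
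$$|\bar x_1+i\bar x_2-e^{2i\varphi_j}|\le\eta/\sqrt2.$$
The arguments of these two numbers differ by at most $\arcsin(\eta/\sqrt2)\le2\eta$. ∎

### 5. Proof of Lemma 6

*The random walk.* Fix $P$ and let $s_j=|\langle1|\psi_j\rangle|$. Up to phase, write
$$R(\hat\varphi_j)\psi_{j-1}=\Big(\sqrt{1-s_{j-1}^2},\ s_{j-1}e^{i\chi_j}\Big).$$
The estimates are fixed, so $\chi_j$ depends only on $\alpha_1,\dots,\alpha_{j-1}$. The angles $\omega_j=\alpha_j-\chi_j$ are therefore independent and uniform.

While $s_{j-1}>\delta$, multiplication by $G_j$ gives
$$s_j=s_{j-1}\sqrt{1-s_{j-1}^2}\;|1-e^{i\omega_j}|\le s_{j-1}e^{-\xi_j},\tag{3}$$
where
$$\xi_j=-\ln|1-e^{i\omega_j}|=\sum_{r\ge1}\frac{\cos r\omega_j}{r}.$$
The Fourier series shows that $\xi_j$ has mean 0 and variance $\pi^2/12$.

By the central limit theorem there is an absolute constant $J_0$ such that
$$\Pr\Big[\xi_1+\dots+\xi_J\ge\pi\sqrt{J/12}\Big]\ge\tfrac18\quad\text{for all }J\ge J_0.$$
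Put
$$L=\ln(1/\delta),\qquad J=\max\{J_0,\lceil12L^2/\pi^2\rceil\},\qquad T=J\lceil8L\rceil.$$

Once $s_j\le\delta$, it stays constant. So if $s_T>\delta$, Eq. (3) holds at every step. Since $s_j\le1$, the $\xi_j$ must then sum to less than $L$ in each of the $\lceil8L\rceil$ consecutive blocks of $J$ steps. The blocks are independent, so
$$\Pr[s_T>\delta]\le(7/8)^{8L}\le\delta.$$
Call the run successful if $s_T\le\delta$.

*Accuracy of a successful run.* Let $\hat U=R(\gamma)G_TR(\hat\varphi_T)\cdots G_1R(\hat\varphi_1)$. The matrix $\hat UW^\dagger\in SU(2)$ has first column $R(\gamma)\psi_T$, so its trace is $2\sqrt{1-s_T^2}$. In operator norm,
$$\|\hat U-W\|^2=2-2\sqrt{1-s_T^2}\le2\delta^2.$$
Replacing the $T$ estimates by the true angles changes $\hat U$ by at most $\delta/2$, up to sign. The true unitary $U_P$ is thus within $\Delta=2\delta$ of $PV$, up to phase.

*The averaged channel.* Imagine four independent runs, one for each $P$. The averaged channel is the expectation of
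$$\rho\mapsto\sum_P\pi_PU_P\rho U_P^\dagger,$$
where $\pi_I=1-3\Delta$ and $\pi_X=\pi_Y=\pi_Z=\Delta$. All four runs succeed with probability at least $1-4\delta$. In that event, choose phases so that $A_P=U_PV^\dagger$ satisfies $\|A_P-P\|\le\Delta$.

The Pauli matrices are orthonormal in the normalized Hilbert–Schmidt inner product. In that geometry the linear map $P\mapsto A_P$ is within $2\Delta$ of the identity map. It is invertible, so $I=\sum_Pz_PA_P$ for coefficients satisfying
$$\|z-(1,0,0,0)\|_2\le\frac{\Delta}{1-2\Delta}\le2\Delta.$$
Consequently,
$$\sum_P\frac{|z_P|^2}{\pi_P}\le\frac{(1+2\Delta)^2}{1-3\Delta}+4\Delta\le\frac1{1-7\Delta}+4\Delta\le\frac1{1-11\Delta}.$$

Write $|A\rangle\!\rangle$ for the vectorization of $A$. The Cauchy–Schwarz inequality now gives
$$\sum_P\pi_P|A_P\rangle\!\rangle\langle\!\langle A_P|\ \ge\ (1-11\Delta)\,|I\rangle\!\rangle\langle\!\langle I|.$$
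This is an inequality between Choi matrices. Since $(1-4\delta)(1-22\delta)\ge1-26\delta$, the averaged channel minus $(1-26\delta)V(\cdot)V^\dagger$ is completely positive. Both channels preserve trace, so the difference is $26\delta$ times a channel. ∎

### 6. Proof of Theorem 7 and Corollary 8

Set $\delta=q/105$ and take $T$ from Lemma 6. Put
$$\eta=\frac{\delta}{2T},\qquad m=\big\lceil32\eta^{-2}\ln(12TD/\varepsilon)\big\rceil.$$
The hypothesis on $p$ implies $p\le\eta/240$.

*Construction.* Write each layer of $\mathcal C$ as single-qubit unitaries, then a layer from $\mathcal D$, then single-qubit unitaries. Implement every one of these unitaries by Algorithm 3, on all qubits in parallel and with fresh random numbers.

There are $2TD$ steering layers, with at most two other layers between consecutive ones. Properties 1 and 2 follow. Each location of $\mathcal C$ becomes a *block* of at most $4T+5$ locations on the same qubits.

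*Moving the rotations.* Commute each CC error forward to just before the next steering layer. It passes through ideal $Z$ rotations and through ideal operations in $\mathcal D$. If it passes a faulty operation, it conjugates that operation into another one on the same qubits. Rotations after the last steering layer do not affect the output.

*Conditioning.* The spectators follow fixed instructions and never interact with the data. Their outcomes are therefore independent of the controller's random numbers. Condition on the angles, the faults and all spectator outcomes.

By Lemma 5 and a union bound, all estimates are accurate to $\eta$, except on an event $\mathcal B$ of probability at most
$$12TD\,e^{-m\eta^2/32}\le\varepsilon.$$

The random numbers of a block are used nowhere else, so we can average each block separately. It becomes an operation on the qubits of its location that depends only on the instruction given there.

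Outside $\mathcal B$, a fault-free block contains at most four runs of Algorithm 3. By Lemma 6 it is the ideal operation with probability $1-104\delta$, and some other operation otherwise. This probability is the same for every instruction.

*The effective noise.* Mark each location of $\mathcal C$ independently with probability $104\delta$. Outside $\mathcal B$, declare a location faulty if it is marked or its block contains a fault, and assign it the corresponding operation. On $\mathcal B$, declare no faults.

This noise for $\mathcal C$ contains no CC errors, and it reproduces the output of $\mathcal C'$ exactly outside $\mathcal B$. The blocks are disjoint. The resulting fault set $F'$ therefore satisfies
$$\Pr[A\subseteq F']\le\sum_{A'\subseteq A}\big((4T+5)p\big)^{|A'|}(104\delta)^{|A\setminus A'|}\le(105\delta)^{|A|}=q^{|A|},$$
where we used $(4T+5)p\le\delta$. This proves property 3.

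For Corollary 8, apply Ref. [22] with overhead $(1+\lambda)/2$ and error $\varepsilon/2$. Decomposing its fixed gate set into ours keeps the threshold a positive constant. Apply Theorem 7 with a constant $q$ below that threshold and error $\varepsilon/2$. The depth is polynomial in $k$, so there are $O(\ln k)$ spectators. For large $k$ this is at most $(\lambda-1)k/2$. ∎

### 7. Proof of Theorem 9

Let $c\ge s$ be the moduli of the two amplitudes of the current state. Put $u=2cs$ and $Y=-\ln u$. Initially $Y_0=0$. The probability of outcome 1 is at least $s^2\ge e^{-2Y}/4$.

*One step.* Condition on the past and on the next gate, whose entries have moduli $c'\ge s'$. The new rotation makes the relative phase of the state uniform. In some order, the new moduli are
$$cc'\,|1-r_1e^{i\omega_1}|\quad\text{and}\quad\max(cs',sc')\,|1-r_2e^{i\omega_2}|,$$
where $0\le r_1,r_2\le1$ and each $\omega_i$ is uniform. Let
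$$\zeta=-\ln|1-r_1e^{i\omega_1}|-\ln|1-r_2e^{i\omega_2}|.$$
Then $\zeta\ge-2\ln2$. The Fourier series of the logarithm gives $\mathbb E\zeta=0$ and $\mathbb E\zeta^2\le\pi^2/3$.

We also have
$$2cc'\max(cs',sc')\ge c^2u.$$
If $s'\le s$, this follows from $c'\ge c$. If $s'\ge s$, it follows from $2c's'\ge u$. Since $c^2\ge1-u^2/2\ge e^{-u^2}$, the next value of $Y$ satisfies
$$Y'\le Y+e^{-2Y}+\zeta.\tag{4}$$

*A test function.* For $\ell\ge6$ define
$$f(x)=\begin{cases}1-(x/\ell)^2,&0\le x\le\ell/2,\\ \max\{5/4-x/\ell,\,0\},&x\ge\ell/2,\end{cases}$$
with $f(\infty)=0$. This function is nonincreasing, and it is convex on $[\ell/2,\infty)$. Also, $f(x)+x^2/\ell^2$ is convex and $|f'(x)|\le2x/\ell^2$.

If $Y\le3\ell/4$, then $f(Y)\ge1/2$. Eq. (4) and these properties give
$$\mathbb Ef(Y')\ge f(Y)-\frac{2Ye^{-2Y}+1+\pi^2/3}{\ell^2}\ge\Big(1-\frac{10}{\ell^2}\Big)f(Y).$$

If $Y>3\ell/4$, the right side of Eq. (4) is at least $\ell/2$. Jensen's inequality gives
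$$\mathbb Ef(Y')\ge f(Y+e^{-2Y})\ge f(Y)-e^{-\ell}.$$
The case $Y=\infty$ is trivial.

Iterating these bounds yields
$$\mathbb Ef(Y_T)\ge(1-10/\ell^2)^T-Te^{-\ell}.$$
Take $\nu=T^{1/3}$ and $\ell=6\nu$. The first term is at least $e^{-\nu}$, and the second is at most $e^{-\nu}/2$.

Since $f\le1$ and $f$ vanishes beyond $5\ell/4$, we have $Y_T\le15\nu/2$ with probability at least $e^{-\nu}/2$. Outcome 1 therefore has probability at least
$$\tfrac14e^{-15\nu}\cdot\tfrac12e^{-\nu}=\tfrac18e^{-16\nu}.\qquad\blacksquare$$

## References

[1] C.-Y. Lai, P.-H. Liou, and Y. Ouyang, *Fault-tolerant quantum error correction for constant-excitation stabilizer codes under coherent noise*, arXiv:2507.10395.

[2] D. Aharonov and M. Ben-Or, SIAM J. Comput. **38**, 1207 (2008).

[3] P. Aliferis, D. Gottesman, and J. Preskill, Quantum Inf. Comput. **6**, 97 (2006).

[4] H. Ball, W. D. Oliver, and M. J. Biercuk, npj Quantum Inf. **2**, 16033 (2016).

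[5] M. Christandl, O. Fawzi, and A. Goswami, PRX Quantum **6**, 040334 (2025).

[6] S. Tamiya and M. Koashi, arXiv:2609.20708.

[7] Z. Han, Y. Zhao, Y. Xu, Y. Wang, and Z.-W. Liu, arXiv:2609.20537.

[8] Y. Zhao, Z. Han, and Z.-W. Liu, arXiv:2612.22323.

[9] D. A. Lidar, D. Bacon, and K. B. Whaley, Phys. Rev. Lett. **82**, 4556 (1999).

[10] J. Kempe, D. Bacon, D. A. Lidar, and K. B. Whaley, Phys. Rev. A **63**, 042307 (2001).

[11] Y. Ouyang, npj Quantum Inf. **7**, 87 (2021).

[12] J. Hu, Q. Liang, N. Rengaswamy, and R. Calderbank, arXiv:2011.00197.

[13] P. W. Shor, in *Proc. 37th FOCS* (1996), p. 56.

[14] P. Aliferis and B. M. Terhal, Quantum Inf. Comput. **7**, 139 (2007).

[15] S. Majumder, L. Andreta de Castro, and K. R. Brown, npj Quantum Inf. **6**, 19 (2020).

[16] K. Singh, C. E. Bradley, S. Anand, V. Ramesh, R. White, and H. Bernien, Science **380**, 1265 (2023).

[17] D. Gross, J. Eisert, N. Schuch, and D. Perez-Garcia, Phys. Rev. A **76**, 052315 (2007).

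[18] J. J. Wallman and J. Emerson, Phys. Rev. A **94**, 052325 (2016).

[19] D. Gottesman, arXiv:0904.2557.

[20] E. Dennis, A. Kitaev, A. Landahl, and J. Preskill, J. Math. Phys. **43**, 4452 (2002).

[21] D. Gottesman, Quantum Inf. Comput. **14**, 1338 (2014).

[22] O. Fawzi, A. Grospellier, and A. Leverrier, arXiv:1808.03821.
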